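\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fad}{\mathfrak{ad}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bad}{\mathbf{ad}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Jac}{\mathsf{Jac}}
\newcommand{\Lei}{\mathsf{Lei}}
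\allowdisplaybreaks

\begin{document}

\title[Noncommutative Poisson bialgebras via triangular matrices]
{Noncommutative Poisson bialgebras\\ via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Liu,
Bai and Sheng that noncommutative Poisson bialgebras, certain matched pairs and
Manin triples are equivalent. The five axioms of a bialgebra and five of the
axioms of a matched pair are the upper right blocks of the same five identities
between triangular matrices. By cyclic symmetry, these blocks are the only
obstructions to the double being a noncommutative Poisson algebra. The proof
works over any field and does not use the corresponding theorems for Lie
algebras and associative algebras. As an application, we recover the bialgebra
associated to a skew-symmetric solution of the Poisson Yang-Baxter equation.
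\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main structure theorem
for noncommutative Poisson bialgebras, \cite[Theorem 3.9]{LBS}. We derive it from
one rule for multiplying triangular matrices and the symmetries of three
$4$-linear forms.

\subsection{Noncommutative Poisson algebras and their bialgebras}

Consider a vector space with a bilinear product $ab$ and an alternating bilinear
bracket $\{a,b\}$, and set
\begin{align*}
\Ass(a,b,c)&=(ab)c-a(bc),\\
\Jac(a,b,c)&=\{\{a,b\},c\}+\{b,\{a,c\}\}-\{a,\{b,c\}\},\\
\Lei(a,b,c)&=\{a,b\}c+b\{a,c\}-\{a,bc\}.
\end{align*}

\begin{defi}{\rm(\cite{Xu,LBS})}
Such a space $P$ is a {\bf noncommutative Poisson algebra} if $\Ass$, $\Jac$ and
$\Lei$ vanish identically. It is {\bf coherent} if moreover
\[
\{a,bc\}+\{b,ca\}+\{c,ab\}=0,\quad\forall~a,b,c\in P.
\]
\end{defi}

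Lie bialgebras correspond to Manin triples of Lie algebras by the work of
Drinfeld \cite{Dr,CP}. The associative analogue is due to Zhelyabin, Aguiar and
Bai \cite{Zh,Ag,Bai}, and the case of commutative Poisson algebras to Ni and Bai
\cite{NB}. Liu, Bai and Sheng \cite{LBS} proved that for coherent noncommutative
Poisson algebras $P$ and $P^*$, the bialgebra, matched pair and Manin triple
conditions are equivalent. Their statement is Theorem~\ref{thm:main} below.

The proof in \cite{LBS} is the only one known to us. It quotes two equivalences
for Lie algebras and two for associative algebras. It then matches four further
matched pair identities with two bialgebra identities and with the Leibniz rule
on $P\oplus P^*$, by calculations that are not displayed. The last step needs
some care, since for general actions those four identities do not imply the
Leibniz rule (Example~\ref{ex:counter}).

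\subsection{Triangular matrices and cyclic symmetry}

The operations of $P$ and $P^*$ have a unique invariant extension to
$\cD=P\oplus P^*$. An element of $P$ acts on $\cD$ by three block triangular
matrices, and their upper right blocks are its comultiplications. Write five of
the axioms of a representation for these matrices, and take upper right blocks.
Read as linear maps $P^*\to P$, the results are matched pair axioms. Read as
elements of $P\otimes P$, they are the bialgebra axioms. On the other hand,
pairing $\Ass$, $\Jac$ and $\Lei$ with a fourth element gives forms with cyclic
symmetries, and these reduce every axiom of $\cD$ either to an axiom of $P$ or
$P^*$, or to one of the five blocks. The whole proof is summarized by the diagram
\[
\xymatrix@C=2.6cm@R=1.1cm{
\mbox{Manin triple}\ar[r]^{\mbox{\scriptsize components}}
 &\mbox{matched pair}\ar[d]\\
 &\mbox{five blocks}\ar[ul]^{\mbox{\scriptsize cyclic symmetry}}
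  \ar@{<->}[r]^{\mbox{\scriptsize matrix product}}
 &\mbox{bialgebra.}}
\]
The Lie and associative theorems come out as special cases instead of being
assumed.

Both tools have classical origins. The triangular form of the adjoint action on
the double of a Lie bialgebra is familiar from the theory of Poisson Lie groups
\cite{Dr,LW}. The symmetry between the inputs and the output of an identity is
the idea of a cyclic operad \cite{GK}. For Lie bialgebras, sorting the Jacobi
identity of the double by the number of arguments in each summand is the method
of the big bracket \cite{LR,KS}. Invariance is also used in
\cite[Proposition 3.5]{LBS} to deduce coherence from the Leibniz rule. Our
contribution is to combine these ideas so that all three axioms of a
noncommutative Poisson algebra are treated at once, with no separate dualization
of any compatibility condition.

\subsection{Outline of the paper}

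Section~\ref{sec:def} contains the definitions, and rewrites the matched pair
axioms in matrix form. In Section~\ref{sec:main}, we prove the equivalence
theorem. In Section~\ref{sec:cob}, we apply it to the Poisson Yang-Baxter
equation.

Throughout, $\K$ is an arbitrary field and vector spaces are finite dimensional.
We write $\tau$ for the flip of $P\otimes P$, and $\wedge^2P$ for the space of
$t\in P\otimes P$ with $\langle t,\alpha\otimes\alpha\rangle=0$ for all
$\alpha\in P^*$. Thus $\tau t=-t$ for $t\in\wedge^2P$. Results of \cite{LBS} are
numbered as in its arXiv version.

\section{Representations, matched pairs and bialgebras}\label{sec:def}

In this section, we recall the three notions to be compared. The axioms are those
of \cite{LBS}, reordered so that corresponding identities carry the same number.
For $x,y$ in an algebra $P$, we put $L_xy=xy$, $R_xy=yx$ and $\ad_xy=\{x,y\}$.

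\begin{defi}
A {\bf representation} of a noncommutative Poisson algebra $P$ on $V$ consists of
linear maps $\cL,\cR,\rho:P\to\gl(V)$ such that for all $x,y\in P$,
\begin{align}
\cL_{xy}&=\cL_x\cL_y,\tag{R1}\\
\cL_x\cR_y&=\cR_y\cL_x,\tag{R2}\\
\rho(\{x,y\})&=\rho(x)\rho(y)-\rho(y)\rho(x),\tag{R3}\\
\cR_{\{x,y\}}&=\rho(x)\cR_y-\cR_y\rho(x),\tag{R4}\\
\rho(xy)&=\cL_x\rho(y)+\cR_y\rho(x),\tag{R5}\\
\cR_{xy}&=\cR_y\cR_x,\tag{R6}\\
\cL_{\{x,y\}}&=\rho(x)\cL_y-\cL_y\rho(x).\tag{R7}
\end{align}
\end{defi}

\begin{defi}\label{defi:mp}
Noncommutative Poisson algebras $P_1$ and $P_2$, with a representation
$(\cL,\cR,\rho)$ of $P_1$ on $P_2$ and a representation $(\tL,\tR,\varrho)$ of
$P_2$ on $P_1$, form a {\bf matched pair} if for all $x,y\in P_1$ and
$\alpha\in P_2$,
\begin{align}
\tR_\alpha(xy)&=x(\tR_\alpha y)+\tR_{\cL_y\alpha}x,\tag{M1}\\
x(\tL_\alpha y)+\tR_{\cR_y\alpha}x&=(\tR_\alpha x)y+\tL_{\cL_x\alpha}y,\tag{M2}\\
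\varrho(\alpha)\{x,y\}&=\{x,\varrho(\alpha)y\}+\varrho(\rho(y)\alpha)x
 -\{y,\varrho(\alpha)x\}-\varrho(\rho(x)\alpha)y,\tag{M3}\\
\tL_\alpha\{x,y\}&=\{x,\tL_\alpha y\}-\varrho(\cR_y\alpha)x
 +(\varrho(\alpha)x)y-\tL_{\rho(x)\alpha}y,\tag{M4}\\
\varrho(\alpha)(xy)&=x(\varrho(\alpha)y)-\tR_{\rho(y)\alpha}x
 +(\varrho(\alpha)x)y-\tL_{\rho(x)\alpha}y,\tag{M5}\\
\tL_\alpha(xy)&=(\tL_\alpha x)y+\tL_{\cR_x\alpha}y,\tag{M6}
\end{align}
and if the six identities obtained by exchanging the roles of $P_1$ and $P_2$
also hold.
\end{defi}

Here (M1), (M2), (M6) and their mirror images define a matched pair of
associative algebras, while (M3) and its mirror image define a matched pair of
Lie algebras.

Now let $\cL,\cR,\rho:P_1\to\gl(P_2)$ and $\tL,\tR,\varrho:P_2\to\gl(P_1)$ be
arbitrary linear maps. Extend the operations of $P_1$ and $P_2$ to
$P_1\oplus P_2$ by
\begin{equation}\label{eq:sum}
x\alpha=\tR_\alpha x+\cL_x\alpha,\quad
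\alpha x=\tL_\alpha x+\cR_x\alpha,\quad
\{x,\alpha\}=-\{\alpha,x\}=-\varrho(\alpha)x+\rho(x)\alpha.
\end{equation}
For $x\in P_1$, the operators $a\mapsto xa$, $a\mapsto ax$ and
$a\mapsto\{x,a\}$ on $P_1\oplus P_2$ are
\begin{equation}\label{eq:mat}
\bL_x=\begin{pmatrix}L_x&\tR_\bullet x\\0&\cL_x\end{pmatrix},\quad
\bR_x=\begin{pmatrix}R_x&\tL_\bullet x\\0&\cR_x\end{pmatrix},\quad
\bad_x=\begin{pmatrix}\ad_x&-\varrho(\bullet)x\\0&\rho(x)\end{pmatrix},
\end{equation}
where $\bullet$ marks the place of the argument in $P_2$. Denote by
$(\mathbf{R}k)$ the identity (R$k$) with $(\bL,\bR,\bad)$ in place of
$(\cL,\cR,\rho)$.

\begin{lem}\label{lem:comp}
Evaluated at $\alpha\in P_2$, the identities
$(\mathbf{R}1),\dots,(\mathbf{R}7)$ state, in this order, the vanishing of
\begin{gather*}
\Ass(x,y,\alpha),\quad\Ass(x,\alpha,y),\quad\Jac(x,y,\alpha),\quad
\Lei(x,\alpha,y),\quad\Lei(\alpha,x,y),\\
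\Ass(\alpha,x,y),\quad\Lei(x,y,\alpha).
\end{gather*}
The $P_2$-component of the $k$-th equation, that is, the lower right block of
$(\mathbf{R}k)$, is {\rm(R$k$)}. For $k\le6$, its $P_1$-component, that is, the
upper right block of $(\mathbf{R}k)$, is {\rm(M$k$)}. In particular, if
$P_1\oplus P_2$ is a noncommutative Poisson algebra, then $P_1$ and $P_2$ form a
matched pair.
\end{lem}

\begin{proof}
The first assertion is the definition of $\bL$, $\bR$ and $\bad$. Lower right
blocks of triangular matrices multiply, which gives (R$k$). The upper right block
of a product $XY$ is $X_{11}Y_{12}+X_{12}Y_{22}$. Inserting \eqref{eq:mat} gives
(M$k$) term by term in the order written, with both sides negated for $k=3,5$.
For the last assertion, apply this also with $P_1$ and $P_2$ exchanged, which
leaves \eqref{eq:sum} unchanged.
\end{proof}

\begin{defi}
A bilinear form $\B$ is {\bf invariant} if $\B(ab,c)=\B(a,bc)$ and
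$\B(\{a,b\},c)=\B(a,\{b,c\})$ for all $a,b,c$. A {\bf Manin triple} is a
noncommutative Poisson algebra with a nondegenerate symmetric invariant form,
together with a decomposition of its underlying space as a direct sum of two
isotropic subalgebras.
\end{defi}

Linear maps $\Delta:P\to P\otimes P$ and $\delta:P\to\wedge^2P$ define a product
and an alternating bracket on $P^*$ by
\begin{equation}\label{eq:dual}
\langle x,\alpha\beta\rangle=\langle\Delta(x),\alpha\otimes\beta\rangle,\qquad
\langle x,\{\alpha,\beta\}\rangle=\langle\delta(x),\alpha\otimes\beta\rangle.
\end{equation}
We write $\fL,\fR,\fad$ for the left, right and adjoint multiplications of $P^*$.
A star denotes minus the transpose, so that
$\langle L^*_x\alpha,y\rangle=-\langle\alpha,xy\rangle$,
$\langle\fL^*_\alpha x,\beta\rangle=-\langle x,\alpha\beta\rangle$, and so on.

\begin{defi}
The triple $(P,\Delta,\delta)$ is a {\bf noncommutative Poisson bialgebra} if $P$
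and $P^*$ are coherent noncommutative Poisson algebras and, for all $x,y\in P$,
\begin{align}
\Delta(xy)&=(1\otimes L_x)\Delta(y)+(R_y\otimes1)\Delta(x),\tag{B1}\\
0&=(L_y\otimes1-1\otimes R_y)\Delta(x)
 +\tau\big((L_x\otimes1-1\otimes R_x)\Delta(y)\big),\tag{B2}\\
\delta(\{x,y\})&=(\ad_x\otimes1+1\otimes\ad_x)\delta(y)
 -(\ad_y\otimes1+1\otimes\ad_y)\delta(x),\tag{B3}\\
\Delta(\{x,y\})&=(\ad_x\otimes1+1\otimes\ad_x)\Delta(y)
 +(R_y\otimes1-1\otimes L_y)\delta(x),\tag{B4}\\
\delta(xy)&=(L_x\otimes1)\delta(y)+(R_y\otimes1)\delta(x)\tag{B5}\\*
&\quad+(1\otimes\ad_x)\Delta(y)+(1\otimes\ad_y)\tau\Delta(x).\notag
\end{align}
\end{defi}

\section{The double and the equivalence theorem}\label{sec:main}

In this section, $P$ and $P^*$ are coherent noncommutative Poisson algebras, the
operations of $P^*$ being given by \eqref{eq:dual}. The letters $x,y$ denote
elements of $P$, and $\alpha,\beta$ denote elements of $P^*$. We equip
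$\cD=P\oplus P^*$ with the nondegenerate symmetric form
\[
\B(x+\alpha,y+\beta)=\langle x,\beta\rangle+\langle\alpha,y\rangle,
\]
for which both summands are isotropic.

\begin{lem}\label{lem:double}
The operations of $P$ and $P^*$ extend in exactly one way to bilinear operations
on $\cD$ for which $\B$ is invariant. The extension is \eqref{eq:sum} with
\begin{equation}\label{eq:coad}
(\cL,\cR,\rho)=(-R^*,-L^*,\ad^*),\qquad
(\tL,\tR,\varrho)=(-\fR^*,-\fL^*,\fad^*).
\end{equation}
\end{lem}

\begin{proof}
A product on $\cD$ is the same thing as a trilinear form $\B(ab,c)$, and
invariance says that this form is unchanged by rotating $(a,b,c)$. A triple of
elements of $P\cup P^*$ can be rotated so that its first two entries lie in one
summand, and then the value of the form is prescribed. This rotation is unique
unless all three entries lie in one summand, in which case the value is zero.
Hence the extension exists and is unique. Explicitly,
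\begin{equation}\label{eq:mixed}
\begin{aligned}
\B(x\alpha,y)&=\langle\alpha,yx\rangle,&\qquad
\B(x\alpha,\beta)&=\langle x,\alpha\beta\rangle,\\
\B(\alpha x,y)&=\langle\alpha,xy\rangle,&
\B(\alpha x,\beta)&=\langle x,\beta\alpha\rangle.
\end{aligned}
\end{equation}
The same argument and formulas apply to the bracket. These formulas are
\eqref{eq:sum} with the maps \eqref{eq:coad}.
\end{proof}

We call $\cD$ with these operations the {\bf double}. From now on, (M$k$) refers
to the maps \eqref{eq:coad}.

\begin{lem}\label{lem:block}
For $k=1,\dots,5$, the identities {\rm(M$k$)} and {\rm(B$k$)} are equivalent.
\end{lem}

\begin{proof}
Identify $t\in P\otimes P$ with the map $t^\sharp:P^*\to P$ given by
$\langle t^\sharp\alpha,\beta\rangle=\langle t,\alpha\otimes\beta\rangle$. For
$F,G\in\gl(P)$, put
\[
[F,t,G]=\begin{pmatrix}F&t^\sharp\\0&G^{\mathsf T}\end{pmatrix}\in\gl(\cD).
\]
Since $Ft^\sharp=((1\otimes F)t)^\sharp$ and
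$t^\sharp G^{\mathsf T}=((G\otimes1)t)^\sharp$, these matrices multiply by the
rule
\begin{equation}\label{eq:rule}
[F,t,G]\,[F',t',G']=[FF',\ (1\otimes F)t'+(G'\otimes1)t,\ G'G].
\end{equation}
By \eqref{eq:mixed} and its analogue for the bracket,
\[
\bL_x=[L_x,\Delta(x),R_x],\qquad
\bR_x=[R_x,\tau\Delta(x),L_x],\qquad
\bad_x=[\ad_x,\delta(x),-\ad_x].
\]
By Lemma~\ref{lem:comp}, (M$k$) is the upper right block of $(\mathbf{R}k)$.
According to \eqref{eq:rule}, these five blocks are
\begin{align*}
(1)\quad&\Delta(xy)=(1\otimes L_x)\Delta(y)+(R_y\otimes1)\Delta(x),\\
(2)\quad&(1\otimes L_x)\tau\Delta(y)+(L_y\otimes1)\Delta(x)
 =(1\otimes R_y)\Delta(x)+(R_x\otimes1)\tau\Delta(y),\\
(3)\quad&\delta(\{x,y\})=(1\otimes\ad_x)\delta(y)-(\ad_y\otimes1)\delta(x)
 -(1\otimes\ad_y)\delta(x)+(\ad_x\otimes1)\delta(y),\\
(4)\quad&\tau\Delta(\{x,y\})=(1\otimes\ad_x)\tau\Delta(y)+(L_y\otimes1)\delta(x)
 -(1\otimes R_y)\delta(x)+(\ad_x\otimes1)\tau\Delta(y),\\
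(5)\quad&\delta(xy)=(1\otimes L_x)\delta(y)-(\ad_y\otimes1)\Delta(x)
 +(1\otimes R_y)\delta(x)-(\ad_x\otimes1)\tau\Delta(y).
\end{align*}
The first three are (B1), (B2) and (B3). As $\tau\delta=-\delta$, applying $\tau$
to the fourth gives (B4), and applying $-\tau$ to the fifth gives (B5).
\end{proof}

\begin{lem}\label{lem:cyclic}
If {\rm(M1)--(M5)} hold, then $\cD$ is a noncommutative Poisson algebra.
\end{lem}

\begin{proof}
We must show that the three $4$-linear forms below vanish. Using only the
invariance of $\B$ and the skew-symmetry of the bracket, we obtain
\begin{align}
\B(\Ass(a,b,c),d)&=\B(ab,cd)-\B(bc,da),\label{eq:A}\\
\B(\Lei(a,b,c),d)&=\B\big(a,\ \{b,cd\}+\{c,db\}+\{d,bc\}\big),\label{eq:L}\\
\B(\Jac(a,b,c),d)&=\B\big(a,\ \{b,\{c,d\}\}+\{c,\{d,b\}\}+\{d,\{b,c\}\}\big).
\label{eq:J}
\end{align}
The form \eqref{eq:A} changes sign when $(a,b,c,d)$ is rotated by one step. The
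forms \eqref{eq:L} and \eqref{eq:J} are unchanged when $(b,c,d)$ is rotated.
Since $\Jac(a,b,c)$ is skew-symmetric in $a,b$, the form \eqref{eq:J} is
skew-symmetric in all four arguments. It suffices to take each argument in $P$ or
in $P^*$.

\emph{Suppose that at least three arguments lie in one summand $Q$.} The
symmetries move three such arguments to the places $a,b,c$, and then the form
vanishes because $Q$ is a noncommutative Poisson algebra. The only exception is
\eqref{eq:L} with $b,c,d\in Q$, and this vanishes because $Q$ is coherent.

\emph{Suppose that two arguments lie in each summand.} The symmetries bring them
into one of five positions:
\begin{itemize}
\item for \eqref{eq:A}, into $(x,y,\alpha,\beta)$ or $(x,\alpha,y,\beta)$,
according as the two elements of $P$ are cyclically adjacent or not;
\item for \eqref{eq:J}, into $(x,y,\alpha,\beta)$;
\item for \eqref{eq:L}, into $(x,\alpha,y,\beta)$ or $(\alpha,x,y,\beta)$,
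according as $a\in P$ or $a\in P^*$.
\end{itemize}
Pairing with $\beta$ sees only the $P$-component. So by Lemma~\ref{lem:comp},
these five values vanish by (M1),\,\dots,\,(M5) respectively.
\end{proof}

We can now prove the theorem of Liu, Bai and Sheng.

\begin{thm}\label{thm:main}
Let $P$ be a coherent noncommutative Poisson algebra, and let
$\Delta:P\to P\otimes P$ and $\delta:P\to\wedge^2P$ be linear maps for which
\eqref{eq:dual} makes $P^*$ a coherent noncommutative Poisson algebra. The
following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $(P,\Delta,\delta)$ is a noncommutative Poisson bialgebra.
\item[\rm(ii)] $P$ and $P^*$ form a matched pair with respect to
$(-R^*,-L^*,\ad^*)$ and $(-\fR^*,-\fL^*,\fad^*)$.
\item[\rm(iii)] The operations of $P$ and $P^*$ extend to $P\oplus P^*$ in such a
way that $((P\oplus P^*,\B),P,P^*)$ is a Manin triple.
\end{enumerate}
\end{thm}

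\begin{proof}
If (i) holds, then (M1)--(M5) hold by Lemma~\ref{lem:block}. So the double is a
noncommutative Poisson algebra by Lemma~\ref{lem:cyclic}, and (iii) holds. If
(iii) holds, then the algebra $P\oplus P^*$ is the double by
Lemma~\ref{lem:double}, and Lemma~\ref{lem:comp} gives (ii). Finally, (ii)
contains (M1)--(M5), and so implies (i) by Lemma~\ref{lem:block}.
\end{proof}

\begin{rmk}{\rm
Taking both products to be zero gives the equivalence for Lie bialgebras
\cite{Dr,CP}. Taking both brackets to be zero gives the one for antisymmetric
infinitesimal bialgebras \cite{Bai}.}
\end{rmk}

Formula \eqref{eq:L} holds in any algebra with a symmetric invariant form. It
therefore gives the following result, which contains
\cite[Proposition 3.5]{LBS}.

\begin{cor}\label{cor:coh}
A noncommutative Poisson algebra with a nondegenerate symmetric invariant form is
coherent, and so are its subalgebras.
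\end{cor}

The proof of Theorem~\ref{thm:main} did not use the converse of the last
assertion of Lemma~\ref{lem:comp}. That converse is stated in
\cite[Proposition 3.2]{LBS} and recalled in \cite[Section 2.1]{LS}. However,
Definition~\ref{defi:mp} does not include the upper right block of
$(\mathbf{R}7)$, and for general actions the converse fails.

\begin{ex}\label{ex:counter}{\rm
Let $P_1$ have basis $e,f$, zero product and bracket $\{e,f\}=f$. Let
$P_2=\K\alpha$ with zero operations. Put $\tR_\alpha e=0$ and $\tR_\alpha f=e$,
and let the other five actions be zero. Since $\tR_\alpha^2=0$, we have two
representations. Every term of (M1)--(M6) and of their mirror images is zero, so
this is a matched pair. But in $P_1\oplus P_2$,
\[
\Lei(e,f,\alpha)=f\alpha-\{e,f\alpha\}=e\neq0.
\]}
\end{ex}

\begin{rmk}{\rm
The missing block and its mirror image are included in the definition of a
matched pair used by Zhang and Yang \cite[Section 4.1]{ZY}.
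Theorem~\ref{thm:main} holds with either definition, because by
Lemma~\ref{lem:comp} these two identities also follow from (iii).}
\end{rmk}

\section{Coboundary bialgebras and the Poisson Yang-Baxter equation}
\label{sec:cob}

In this section, we deduce \cite[Theorem 4.4]{LBS} from Theorem~\ref{thm:main}.
We use the classical device of viewing an $r$-matrix through its graph; see
\cite{LWX} for the Lie case. For $r=\sum_ia_i\otimes b_i\in P\otimes P$, put
\[
\mathbf{A}(r)=\sum_{i,j}\big(a_ia_j\otimes b_i\otimes b_j
 -a_j\otimes a_ib_j\otimes b_i+a_i\otimes a_j\otimes b_ib_j\big),
\]
and let $\mathbf{C}(r)$ be the same expression with the bracket in place of the
product. The {\bf Poisson Yang-Baxter equation} is
$\mathbf{A}(r)=\mathbf{C}(r)=0$.

\begin{thm}
Let $r\in\wedge^2P$ solve the Poisson Yang-Baxter equation in a coherent
noncommutative Poisson algebra $P$. Then
\[
\Delta(x)=(1\otimes L_x-R_x\otimes1)r,\qquad
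\delta(x)=(1\otimes\ad_x+\ad_x\otimes1)r
\]
make $P$ a noncommutative Poisson bialgebra.
\end{thm}

\begin{proof}
The triple $(P,0,0)$ is a bialgebra, so its double $\cD_0$ is a noncommutative
Poisson algebra by Theorem~\ref{thm:main}. Put
$\hat\alpha=r^\sharp\alpha+\alpha$. Since $r$ is skew-symmetric,
$\varphi(x+\alpha)=x+\hat\alpha$ is an isometry of $\B$. Hence $G=\varphi(P^*)$
is a complement of $P$ with $G=G^\perp$.

In $\cD_0$, the form $\B(ab,c)$ vanishes on a triple of elements of $P\cup P^*$
unless exactly one of them lies in $P^*$. Using
$r^\sharp\alpha=\sum_i\langle\alpha,a_i\rangle b_i
=-\sum_i\langle\alpha,b_i\rangle a_i$, we get
\begin{align*}
\B(\hat\alpha\hat\beta,\hat\gamma)
&=\langle\alpha,(r^\sharp\beta)(r^\sharp\gamma)\rangle
 +\langle\beta,(r^\sharp\gamma)(r^\sharp\alpha)\rangle
 +\langle\gamma,(r^\sharp\alpha)(r^\sharp\beta)\rangle
 =\langle\mathbf{A}(r),\alpha\otimes\beta\otimes\gamma\rangle,\\
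\B(\hat\alpha\hat\beta,x)
&=\langle\beta,x(r^\sharp\alpha)\rangle+\langle\alpha,(r^\sharp\beta)x\rangle
 =\langle\Delta(x),\alpha\otimes\beta\rangle.
\end{align*}
The same formulas hold for the bracket, with $\mathbf{C}(r)$ and $\delta$ in
place of $\mathbf{A}(r)$ and $\Delta$. By the first formula, $G=G^\perp$ is a
subalgebra. Pulling back the operations of $\cD_0$ along $\varphi$ thus gives a
Manin triple $((P\oplus P^*,\B),P,P^*)$. In it, $P$ has its original operations
and, by the second formula, $P^*$ has the operations \eqref{eq:dual}. Now $P^*$
is coherent by Corollary~\ref{cor:coh}, and Theorem~\ref{thm:main} completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} M. Aguiar, On the associative analog of Lie bialgebras,
\emph{J. Algebra} 244 (2001), 492--532.

\bibitem{Bai} C. Bai, Double constructions of Frobenius algebras, Connes cocycles
and their duality, \emph{J. Noncommut. Geom.} 4 (2010), 475--530.

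\bibitem{CP} V. Chari and A. Pressley, \emph{A Guide to Quantum Groups},
Cambridge University Press, 1994.

\bibitem{Dr} V. G. Drinfeld, Hamiltonian structures on Lie groups, Lie bialgebras
and the geometric meaning of the classical Yang-Baxter equations,
\emph{Soviet Math. Dokl.} 27 (1983), 68--71.

\bibitem{GK} E. Getzler and M. Kapranov, Cyclic operads and cyclic homology, in
\emph{Geometry, Topology, and Physics}, International Press, 1995, 167--201.

\bibitem{KS} Y. Kosmann-Schwarzbach, Jacobian quasi-bialgebras and quasi-Poisson
Lie groups, \emph{Contemp. Math.} 132 (1992), 459--489.

\bibitem{LR} P. Lecomte and C. Roger, Modules et cohomologies des big\`ebres de
Lie, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 310 (1990), 405--410.

\bibitem{LS} H. Li and Q. Sun, Noncommutative pre-Poisson bialgebras and relative
Rota-Baxter operators, arXiv:2602.12908.

\bibitem{LBS} J. Liu, C. Bai and Y. Sheng, Noncommutative Poisson bialgebras,
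\emph{J. Algebra} 556 (2020), 35--66; arXiv:2004.02560.

\bibitem{LWX} Z.-J. Liu, A. Weinstein and P. Xu, Manin triples for Lie
bialgebroids, \emph{J. Differential Geom.} 45 (1997), 547--574.

\bibitem{LW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing
transformations, and Bruhat decompositions, \emph{J. Differential Geom.} 31
(1990), 501--526.

\bibitem{NB} X. Ni and C. Bai, Poisson bialgebras, \emph{J. Math. Phys.} 54
(2013), 023515.

\bibitem{Xu} P. Xu, Noncommutative Poisson algebras, \emph{Amer. J. Math.} 116
(1994), 101--125.

\bibitem{ZY} T. Zhang and F. Yang, Extending structures for noncommutative
Poisson bialgebras, arXiv:2301.00760.

\bibitem{Zh} V. N. Zhelyabin, Jordan bialgebras and their relation to Lie
bialgebras, \emph{Algebra and Logic} 36 (1997), 1--15.

\end{thebibliography}

\end{document}
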